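# The Complete Hierarchy of Keyboard Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A keyboard is a finite set of keys, each a fixed sequence of letters, backspaces and cursor moves. Géran, Laboureix, Mascle and Richard defined twelve classes of keyboard languages and compared them up to two open inclusions, which they conjectured to fail. We prove that both inclusions hold. We also complete the comparison of these classes with the Chomsky hierarchy. Keyboards with arrows alone generate a language that is not context-free, and no keyboard generates $a^*+b^*$. With arrows and backspace, keyboards over two letters generate every recursively enumerable language up to an encoding. In particular, one fixed keyboard has an undecidable language.

## 1 Introduction

We study keyboards, a model of computation introduced in [3]. A keyboard edits a text without reading it. It has no control state, and its keys may be pressed in any order. Twelve language classes arise by allowing or forbidding the backspace (B), final keys, also called entry (E), and either the left arrow (L) or both arrows (A).

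The main result of [3] is that inclusions between these classes follow inclusions between their sets of operations, with two cases left open: $\mathsf{EK}\subseteq\mathsf{BAK}$ and $\mathsf{BEK}\subseteq\mathsf{BAK}$. Ten of the classes are shown there to be context-sensitive, and no such bound is given for $\mathsf{BAK}$ and $\mathsf{BEAK}$. We settle the following four conjectures, on which we know of no later work. The last one comes from the French version of [3].

| Conjecture | Outcome |
|---|---|
| $\mathsf{EK}\not\subseteq\mathsf{BAK}$ | False: even $\mathsf{BEK}\subseteq\mathsf{BAK}$ (Corollary 6.3) |
| Some $\mathsf{AK}$ language is not context-free | True (Theorem 6.4) |
| Some regular language is not in $\mathsf{BEAK}$ | True, with the proposed witness $a^*+b^*$ (Theorem 6.6) |
| Keyboard languages are recognisable in linear space | False: they can be undecidable (Theorem 6.5) |

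Several ingredients have earlier sources. An instance of our padding key is used in the French version of [3] to generate $(a^2)^*(b+b^2)$, and that version also proves that keys act monotonically on lengths. The graph in the proof of Lemma 6.2 is a variant of the automaton that [3] builds for $\mathsf{BEK}$. Forcing exponential growth by round trips, as in Theorem 6.4, goes back to Hopcroft and Pansiot [4]. Theorem 6.5 uses the universality of two-counter machines [2, 6].

Sections 2 and 3 recall the background, and Sections 4 and 5 develop our tools. Section 6 contains the four results above, from which Section 7 derives the full hierarchy. Section 8 treats the membership problem. Proofs are given in the appendices.

## 2 Preliminaries

We write $|w|$ for the length of a word $w$, $w[i]$ for its $i$th letter, and $|w|_a$ for its number of occurrences of $a$. The classes of regular, context-free and context-sensitive languages are $\mathsf{Reg}$, $\mathsf{CF}$ and $\mathsf{CS}$. A nondeterministic finite automaton (NFA) is *trim* if each state lies on an accepting run. We use three classical facts.

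- **Cyclic classes** [1]. A finite strongly connected digraph whose cycle lengths have gcd $p$ splits into $p$ classes, which every path visits in cyclic order. For every large enough multiple $N$ of $p$, any two vertices of the same class are joined by a path of length exactly $N$. Paths may repeat vertices.
- **Parikh's theorem** [7]. The letter-count vectors of a context-free language form a semilinear set.
- **Two-counter automata** [2, 5, 6]. Consider nondeterministic finite automata with two counters over $\mathbb N$. A transition reads a letter, increments a counter, decrements a positive counter, or checks that a counter is zero. Every recursively enumerable language is the set of words read by such an automaton along runs from $(q_0,0,0)$ to $(q_f,0,0)$.

## 3 Definitions

We follow [3]. A *configuration* $\langle u|v\rangle$ consists of the word $uv$ over a finite alphabet $A$, with a cursor at *position* $|u|$. The *atomic operations* are the letters $a\in A$ and the symbols $←,◀,▶$. They act by

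$$\langle u|v\rangle\cdot a=\langle ua|v\rangle,\qquad \langle ua|v\rangle\cdot ←\;=\langle u|v\rangle,$$
$$\langle ua|v\rangle\cdot ◀\;=\langle u|av\rangle,\qquad \langle u|av\rangle\cdot ▶\;=\langle ua|v\rangle .$$

When the required letter is missing, the operation does nothing and is called *ineffective*.

A *key* is a word of atomic operations, applied from left to right. A *keyboard* is a pair $K=(T,F)$ of finite sets of keys, and $\|K\|$ is the greatest length of a key. Its language $\mathcal L(K)$ consists of the words of the configurations $\langle\varepsilon|\varepsilon\rangle\cdot\tau$ with $\tau\in T^*F$. An *automatic* keyboard is a single finite set $K$ of keys, and then $\tau$ ranges over $K^+$. The classes are the following.

| Special symbols | none | $←$ | $◀$ | $←,◀$ | $◀,▶$ | $←,◀,▶$ |
|---|---|---|---|---|---|---|
| automatic | MK | BK | LK | BLK | AK | BAK |
| with entry | EK | BEK | LEK | BLEK | EAK | BEAK |

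We write $\mathrm{Op}(\mathcal X)\subseteq\{←,◀,▶,\text{entry}\}$ for the operations of a class $\mathcal X$. If $\mathrm{Op}(\mathcal X)\subseteq\mathrm{Op}(\mathcal Y)$, then $\mathcal X\subseteq\mathcal Y$.

**Theorem 3.1** ([3]). *We have $\mathsf{BEK}\subseteq\mathsf{Reg}$, $\mathsf{BLEK}\subseteq\mathsf{CF}$ and $\mathsf{EAK}\subseteq\mathsf{CS}$. Moreover,*
$$\mathsf{LK}\not\subseteq\mathsf{Reg},\quad \mathsf{AK}\not\subseteq\mathsf{BLEK},\quad \mathsf{BK}\not\subseteq\mathsf{EAK},$$
$$\mathsf{EK}\not\subseteq\mathsf{BLK},\quad \mathsf{EK}\not\subseteq\mathsf{AK},\quad \mathsf{LEK}\not\subseteq\mathsf{BAK}.$$

## 4 General properties

The *shape* of $\langle u|v\rangle$ is $(|u|,|v|)$. Operations act on shapes, and we extend this action to the compact space $(\mathbb N\cup\{\infty\})^2$ by setting $\infty\pm1=\infty$. For a word $\tau$ of operations containing $|\tau|_A$ letters, put

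$$\gamma(\tau)=|\tau|_A-|\tau|_{←},\qquad e(\tau)=|\tau|_{◀}-|\tau|_{▶},\qquad d(\tau)=\gamma(\tau)-e(\tau).$$

When all its operations are effective, $\tau$ adds $(d(\tau),e(\tau))$ to the shape. The *gain* of $\tau$ from a shape is $\gamma(\tau)$ plus the number of ineffective backspaces. On finite shapes, this is the change in the length of the word.

**Lemma 4.1** (Shapes). *Let $\tau$ be a word of $n$ operations.*

1. *There are $m(\tau),m'(\tau)\in[0,n]$ such that, coordinatewise,*
$$(x,y)\cdot\tau\le\big(\max(x+d(\tau),m(\tau)),\ \max(y+e(\tau),m'(\tau))\big),$$
*with equality if $x$ or $y$ is infinite.*
2. *The gain of $\tau$ from $(x,\infty)$ is nonincreasing in $x$. If $x$ is finite and this gain exceeds $\gamma(\tau)$, then the final position exceeds $x+d(\tau)$.*
3. *If $x\ge n$, all $←$ and $◀$ are effective. If $y\ge n$, all $▶$ are effective. If some $←$ is ineffective, the final position is less than $n$.*
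4. *The action of $\tau$ is continuous. Its gain, and which of the letters it writes survive, depend only on $(\min(x,n),\min(y,n))$. The gain is at most the number of these surviving letters.*

## 5 Key behaviour

Edge effects let a key react to the length of the word and to the position of the cursor. We begin with the length.

**Lemma 5.1** (Length tests). *For $k\in\mathbb N$ and $w\in A^k$, there are keys with the following actions.*

1. *$\mathrm{pad}_k$ fixes $\langle u|v\rangle$ if $|v|\ge k$. If $|v|<k$, it sends $\langle\varepsilon|v\rangle$ to $\langle\varepsilon|cv\rangle$, where $c$ is a letter of our choice.*
2. *$\mathrm{over}_w$ fixes $\langle u|v\rangle$ if $|v|>k$. If $|v|\le k$, it sends $\langle\varepsilon|v\rangle$ to some $\langle\varepsilon|v'\rangle$ with $|v'|=|v|$, and $v'=w$ if $|v|=k$.*
3. *$\mathrm{reset}_w$ fixes $\langle u|v\rangle$ if $|v|>k$. If $|v|\le k$, it sends $\langle\varepsilon|v\rangle$ to $\langle\varepsilon|w\rangle$.*

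This already refutes the first conjecture.

**Example 5.2.** An $\mathsf{EK}$ language has the form $T^*F$ with $T,F\subseteq A^*$ finite. Take the keys $\mathrm{reset}_f$ and $\mathrm{reset}_f\,t\,◀^{|t|}$ for $f\in F$ and $t\in T$. The cursor is at position $0$ after each key. A key keeps the current word or replaces it by $f$, and the first key always replaces it. The key may then prepend $t$. Hence only words of $T^*F$ are produced. All of them are produced, by using the same $f$ throughout. Thus $\mathsf{EK}\subseteq\mathsf{BAK}$.

The next key uses the cursor position as an index into a table. The last index is special: for it, the text to the right of the cursor is preserved.

**Lemma 5.3** (Table lookup). *Fix integers $n\ge1$, $\beta\ge0$ and $0\le\delta_0\le\dots\le\delta_n$, and put $x_i=\beta+i+\delta_i$. Let $z_0,\dots,z_{n-1}$ be words of a common length $\ell\ge1$, and let $p$ be a word with $|p|\ge\beta+n$. There is a key $\mathrm{tab}(p;z_0,\dots,z_{n-1})$ sending every $\langle u|v\rangle$ with $|u|\le x_n$ to some $\langle\varepsilon|w\rangle$ such that:*

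1. *if $|u|=x_i$ with $i<n$, and $v=v'v''$ with $|v'|=\ell+n-i$, then $w=p\,z_i\,v''$;*
2. *if $|u|=x_n$ and $|v|\ge\ell$, then $w=pv$;*
3. *$|w|=|uv|+|p|-\beta-n-\delta$ for some $\delta\in[0,\delta_n]$, with $\delta=0$ if $|u|\le\beta$;*
4. *if $|v|\le\ell$, then $|w|\le|p|+\ell$.*

## 6 Characterisation of the classes

### 6.1 Languages of BEK (no arrows)

Call a language *single-component* if it is accepted by a trim NFA whose cycles all lie in one strongly connected component.

**Theorem 6.1.** *Every single-component language is in $\mathsf{BAK}$.*

The keyboard builds words from right to left and stores a state of the NFA in the cursor position. Since it is automatic, every key must produce a word of the language from every reachable configuration. This includes configurations too short to store a state, which account for much of the proof.

**Lemma 6.2.** *Every $\mathsf{BEK}$ language is single-component.*

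**Corollary 6.3.** $\mathsf{BEK}\subseteq\mathsf{BAK}$.

### 6.2 Languages of AK (arrows only)

**Theorem 6.4.** *The language of the automatic keyboard $\{baa◀,\ aa▶^2,\ aa◀^4\}$ is not context-free.*

To stay within $b^*a^*$, the cursor must visit the right edge between any two uses of the first key. Each return trip doubles the number of $a$'s.

### 6.3 Languages of BAK and BEAK (arrows and backspace)

**Theorem 6.5.** *For every recursively enumerable $L\subseteq\Sigma^*$, there are a $\mathsf{BAK}$ keyboard $K$ over $\{a,b\}$, an injective morphism $h:\Sigma^*\to\{a,b\}^*$ and words $z,z'$ such that*
$$L=\{w\in\Sigma^* : z\,h(w)\,z'\in\mathcal L(K)\}.$$

A key cannot read, but it can guess. We encode a symbol by the position of a single $b$ in a block of $a$'s. A key guesses that position and overwrites the rest of the block, so a wrong guess destroys the $b$. We arrange that such damage can only be repaired by restarting the computation.

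The encoding cannot be omitted, even for regular languages.

**Theorem 6.6.** *No keyboard, over any alphabet containing $a$ and $b$, has language $a^*+b^*$.*

In particular, Theorem 6.1 does not extend to automata with two components containing cycles.

## 7 Comparison of the keyboard classes

Our main theorem combines Section 6 with Theorem 3.1.

**Theorem 7.1** (Complete hierarchy). *Let $\mathcal X$ and $\mathcal Y$ be among the twelve keyboard classes.*

1. *$\mathcal X\subseteq\mathcal Y$ if and only if either $\mathrm{Op}(\mathcal X)\subseteq\mathrm{Op}(\mathcal Y)$, or $\mathcal X\in\{\mathsf{EK},\mathsf{BEK}\}$ and $\mathcal Y=\mathsf{BAK}$.*
2. *$\mathcal X\subseteq\mathsf{Reg}$ if and only if $\mathcal X\subseteq\mathsf{BEK}$.*
3. *$\mathcal X\subseteq\mathsf{CF}$ if and only if $\mathcal X\subseteq\mathsf{BLEK}$.*
4. *$\mathcal X\subseteq\mathsf{CS}$ if and only if $\mathcal X\notin\{\mathsf{BAK},\mathsf{BEAK}\}$. These two classes contain undecidable languages.*
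5. *$\mathsf{Reg}\not\subseteq\mathcal X$.*

The new parts are the exceptional inclusions in item 1, the "only if" directions of items 3 and 4, the undecidability, and item 5 for $\mathsf{BAK}$ and $\mathsf{BEAK}$.

## 8 Complexity results

Membership is in PTIME for $\mathsf{BLEK}$ and in NP for $\mathsf{EAK}$ [3]. These bounds cover all classes but two. Every keyboard language is recursively enumerable, by enumeration of the key sequences. Applying Theorem 6.5 to the halting problem therefore settles the remaining two.

**Corollary 8.1.** *Membership for $\mathsf{BAK}$ and for $\mathsf{BEAK}$ is $\Sigma^0_1$-complete, even for one fixed automatic keyboard over two letters.*

## 9 Conclusion

All inclusions among the keyboard classes and the Chomsky classes are now determined. Backspace and both arrows together can replace the entry of a keyboard without arrows, and they can simulate arbitrary computations. Yet they cannot generate $a^*+b^*$.

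**Future work.** Theorems 6.1 and 6.6 do not characterise the regular languages that belong to $\mathsf{BEAK}$. We also leave open whether membership is decidable over one letter, and whether the particular keyboard $\{a▶▶,\ b◀◀\}$ suggested in [3] has a context-free language.

## A Proofs of general properties

### Proof of Lemma 4.1

When $y=\infty$, each operation acts on $x$ as $x\mapsto x+1$ or $x\mapsto\max(x-1,0)$. By induction, $\tau$ acts as $x\mapsto\max(x+d(\tau),m)$ for some $m\in[0,n]$. These maps are monotone, and for finite $y$ they are upper bounds for the new position. The same argument applies to the second coordinate. This proves item 1.

By monotonicity, a backspace that is ineffective from $(x+1,\infty)$ is also ineffective from $(x,\infty)$. Moreover, the final position from $(x,\infty)$ is $x+d(\tau)$ plus the number of ineffective operations. This proves item 2.

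Item 3 holds because an operation changes each coordinate by at most one. For the same reason, letters farther than $n$ from the cursor are never reached, and removing them does not affect the behaviour of $\tau$. This gives the first two assertions of item 4. Finally, the gain is the number of surviving new letters minus the number of erased old ones. ∎

## B Proofs of properties of keys

Put $D=▶←$. If $v\ne\varepsilon$, then $D$ erases the first letter of $v$ in $\langle u|v\rangle$. On any nonempty word it erases exactly one letter, and it never increases the position.

### Proof of Lemma 5.1

Take $\mathrm{pad}_k=c\,▶^k◀^k←$. If $|v|\ge k$, the cursor returns just after $c$, which is erased. If $u=\varepsilon$ and $|v|<k$, the cursor returns to position $0$ and the backspace is ineffective.

Next, take
$$\mathrm{over}_w=c^k◀^k\,O_1\cdots O_k\,D^k,\qquad O_j=▶^{k+j}\,w[j]\,▶^{k-j+1}◀^{k-j+1}←\,◀^{k+j}.$$
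Its first $2k$ operations produce $\langle u|c^kv\rangle$. If $|v|>k$, each $O_j$ acts effectively and erases the letter it wrote, so it changes nothing.

Suppose $u=\varepsilon$ and $|v|\le k$. After writing $w[j]$, the key $O_j$ reaches the right edge, at position $k+|v|+1$. It then moves to position $|v|+j\ge1$, erases a letter, and returns to position $0$. So it preserves the length. If $|v|=k$, it replaces the letter at position $k+j$ by $w[j]$. In all cases, $D^k$ then removes the first $k$ letters to the right of the cursor.

Finally, take $\mathrm{reset}_w=(\mathrm{pad}_k)^k\,\mathrm{over}_w$. ∎

### Proof of Lemma 5.3

Let $Z_k=z_{n-1}[k]\cdots z_0[k]$ for $1\le k\le\ell$. The key is $I\,S\,E$, where
$$I=(▶Z_1)\cdots(▶Z_\ell)\,◀^{(n+1)\ell},$$
$$S=◀^{\beta}←^{\delta_0}\,◀←^{\delta_1-\delta_0}\cdots◀←^{\delta_n-\delta_{n-1}},$$
$$E=p\,D^\beta\,(D^n▶)^\ell\,D^n\,◀^{|p|+\ell}.$$

After $I$, the position is at most $|u|$, and the $n\ell$ inserted letters are to the right of the cursor. Since $S$ has $x_n$ operations, it brings the cursor to position $0$. It erases some number $\delta\le\delta_n$ of letters, none of them inserted by $I$, and $\delta=0$ if $|u|\le\beta$.

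Then $E$ writes $p$ and erases exactly $\beta+n\ell+n$ letters, which are available because $|p|\ge\beta+n$. It ends at position $0$. This proves item 3.

If $|v|\le\ell$, then $I$ reaches the right edge before turning back. After $S$, the word therefore has at most $(n+1)\ell+\beta+n$ letters. Item 4 follows.

Now let $|u|=x_i$ with $i\le n$, and write $v=v[1]\cdots v[\ell]\,r$. After $I$, the configuration is $\langle u|Zr\rangle$ with $Z=v[1]Z_1\cdots v[\ell]Z_\ell$. Exactly the first $x_i$ operations of $S$ are effective, and $\beta+i$ of them are arrows. After $S\,p\,D^\beta$, the configuration is thus $\langle p|u'Zr\rangle$ with $|u'|=i$.

The factor $(D^n▶)^\ell$ keeps the letters $Z[(n+1)k-i]$ for $1\le k\le\ell$. These are the $z_i[k]$ if $i<n$, and the $v[k]$ if $i=n$. Finally, $D^n$ erases the last $i$ letters of $Z$ and the first $n-i$ letters of $r$. This proves items 1 and 2. ∎

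## C Proofs of properties of BEK

### Proof of Theorem 6.1

A finite language $L$ is generated by $\{←^Mw: w\in L\}$ for large $M$, as noted in [3]. So let $L$ be infinite, and let $C$ be the component containing the cycles of its trim NFA. Let $\Lambda$ be the set of lengths of the words of $L$.

**Parameters.** Choose $N$ at least the number of states, such that any two states in the same cyclic class of $C$ are joined by a path of length $N$. Since $N$ consecutive transitions always contain a cycle, we have:

- **(F1)** An accepting run on $w$ is in $C$ after $j$ letters whenever $N\le j\le|w|-N$.
- **(F2)** If $k\in\Lambda$ and $k\ge N$, then $k+N\in\Lambda$.

Choose $X\in\Lambda$ with $X\ge2N^2+11N$. Choose a word $u_*$ of length $X$ leading from an initial state to some $q_*\in C$, and let $C_0$ be the cyclic class of $q_*$.

List the pairs $(m,q)$ with $X-2N<m\le X-N$ and $q\in C_0$ as $(m_i,q_i)_{0\le i<n}$, with $m_i$ nondecreasing. Note that $n\le N^2$. Put
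$$B=X+N\in\Lambda,\qquad J=N^2+4N,\qquad \beta=X-3N-n,$$
$$\delta_i=m_i-X+2N\quad(i<n),\qquad \delta_n=3N.$$
We use Lemma 5.3 with these values. They satisfy
$$x_n=X,\qquad m_i-x_i=N+n-i\quad(i<n),\qquad \beta\ge4N+J,\qquad \beta+J\ge B.$$

**The invariant.** A configuration $\langle u|v\rangle$ is *valid* if it is of one of the following kinds.

- *Small:* $uv\in L\cup\{\varepsilon\}$, $|uv|\le B$ and $|u|=\min(|uv|,X)$. In particular, $|v|\le N$.
- *Of type $i<n$:* $|uv|>B$, $|u|=x_i$, and some accepting run on $uv$ is in $q_i$ after $m_i$ letters. We then also say that the word $uv$ has type $i$. A word may have several types.
- *Of type $n$:* $|uv|>B$, $|u|=X$, and some accepting run on $uv$ is in $q_*$ after $X$ letters.

The initial configuration is small. We define three finite families of keys, and check that each key sends every valid configuration to a valid configuration whose word is in $L$.

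**Short keys.** For $w\in L$ with $|w|<\beta$, take
$$◀^{|w|+1}\ \mathrm{reset}_w\ ▶^{|w|+1}.$$
This key fixes every configuration with $|u|>|w|$. The other valid configurations have the form $\langle u|\varepsilon\rangle$ with $|u|\le|w|$, and are sent to $\langle w|\varepsilon\rangle$.

**Medium keys.** For each $i<n$, let $z_i$ label a path of length $N$ from $q_*$ to $q_i$. Let $w\in L$ with $\beta\le|w|\le B$. Choose words $w_1,\dots,w_r$ of $L$, one for each length in $\Lambda\cap[|w|,B]$, listed by decreasing length, with $w_r=w$. Take
$$\mathrm{tab}(u_*;z_0,\dots,z_{n-1})\ (\mathrm{pad}_B)^J\ (\mathrm{pad}_{|w|})^{|w|}\ \mathrm{over}_{w_1}\cdots\mathrm{over}_{w_r}\ ▶^X.$$

On type $i<n$, the table replaces the first $m_i$ letters by the longer word $u_*z_i$. On type $n$, it replaces $u$ by $u_*$. In both cases the result is longer than $B$, so the length tests do nothing. We end in a configuration of type $n$.

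Consider now a small configuration of length $k$. We use items 3 and 4 of Lemma 5.3, with $|u_*|-\beta-n=3N$.

- If $k>\beta$, the table gives a length in $[k,B]$, which $(\mathrm{pad}_B)^J$ raises to $B$.
- If $N\le k\le\beta$, the length after $(\mathrm{pad}_B)^J$ is $\min(k+3N+J,B)$. It belongs to $\Lambda$ by (F2), since $N$ divides $J$.
- If $k<N$, that length is $k+3N+J<\beta\le|w|$.

After the second padding, the length therefore lies in $\Lambda\cap[|w|,B]$, and it equals $|w|$ when $k<N$. Say it is $|w_j|$. The keys $\mathrm{over}_{w_i}$ with $i<j$ preserve the length, the next one writes $w_j$, and the later ones do nothing. We end in a small configuration. From the initial configuration, its word is $w$.

**Long keys.** Make all possible choices of

- an index $j<n$ and a word $w$ of type $j$ with $B<|w|\le B+2N$;
- a word $p$ of length $m_j$ leading from an initial state to $q_j$;
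- a word $z$ of length $N$ leading from $q_j$ to $q_*$;
- for each $i<n$, a word $z'_i$ of length $2N$ leading from $q_j$ to $q_i$.

For each choice, take
$$z\,◀^N\ \mathrm{tab}(p;z'_0,\dots,z'_{n-1})\ \mathrm{reset}_w\ ▶^{x_j}.$$
Here $\ell=2N$, and $|p|>X-2N\ge\beta+n$ as required.

On a small configuration, the table starts with at most $2N$ letters to the right of the cursor. It produces at most $m_j+2N\le B$ letters, and these are reset to $w$.

On type $i<n$, the insertion of $z$ and the table together replace the first $m_i$ letters by $pz'_i$. On type $n$, they replace $u$ by $pz$. The resulting word has an accepting run that is in $q_j$ after $m_j$ letters. It is kept if it is longer than $w$, and replaced by $w$ otherwise. In every case we end in a configuration of type $j$.

The keyboard formed by the three families thus generates only words of $L$.

**Every word of $L$ is generated.** A word of length at most $B$ is produced by a single short or medium key. A longer word has some type $j<n$: by (F1), its run is in $C$ at the $N$ consecutive positions of $(X-2N,X-N]$, and so meets $C_0$ at one of them.

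We show by induction on $|W|$ that, whenever a word $W$ has type $j<n$, the corresponding configuration is reachable. Let $p$ be the prefix of $W$ of length $m_j$. If $|W|\le B+2N$, one long key with $w=W$ suffices.

Otherwise write $W=p\,z'\,v$ with $|z'|=2N$, and fix a run witnessing type $j$. By (F1), its states after $m_j-N$ letters and after $m_j+2N$ letters lie in $C$, hence in $C_0$. Call the second one $q$, and let $i$ be the index of $(m_j,q)$. Joining the two states by a path of length $N$ gives a word $p'$ of length $m_j$ leading from an initial state to $q$. The word $p'v$ has length $|W|-2N>B$ and type $i$, so its configuration is reachable by induction.

There is also a word $w$ of type $j$ with $B<|w|\le B+2N$. To obtain it, extend $p$ by a shortest path to a final state, and insert enough loops of length $N$ at $q_j$. A long key with these $j$, $w$, $p$ and with $z'_i=z'$ turns $p'v$ into $W$, because $|W|>|w|$. ∎

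### Proof of Lemma 6.2

Let $K=(T,F)$ be a $\mathsf{BEK}$ keyboard. By cancelling factors $a←$, we may assume that each key has the form $t=←^{r_t}w_t$ with $w_t\in A^*$.

For $t\in T$ and $s\in\mathbb N$, put $t(s)=r_t+\max(s-|w_t|,0)$. Let $o_t(s)$ be $w_t$ without its last $\min(s,|w_t|)$ letters. Then $t←^s$ and $←^{t(s)}o_t(s)$ have the same action.

Define a graph $G$ on $\mathbb N\cup\{\mathrm{Fin}\}$. It has an edge $t(s)\to s$ labelled $o_t(s)$ for all $t\in T$ and $s\in\mathbb N$, and an edge $r_f\to\mathrm{Fin}$ labelled $w_f$ for all $f\in F$.

Read from right to left, the sequences of $T^*F$ correspond to the paths from $\mathbb N$ to $\mathrm{Fin}$. If the path starts at $s$ and has label $z$, the sequence acts as $←^sz$. So $\mathcal L(K)$ is the set of labels of these paths.

We claim that all closed walks with a nonempty label lie in one component of $G$. Every edge $t(s)\to s$ satisfies
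$$|o_t(s)|+s-t(s)=|w_t|-r_t.$$
Summing along such a walk shows that it uses a *positive* key, meaning one with $|w_t|>r_t$. Let $t_0$ be a positive key of $T$ for which $\rho=r_{t_0}$ is minimal. Iterating $t_0$ sends every integer to $\rho$, so $G$ has a path from $\rho$ to every integer.

A positive key satisfies $t(s)\ge\rho$, and any other key satisfies $t(s)\ge s$. Hence all vertices of the walk are at least $\rho$. One of its edges $t(s)\to s$ has a nonempty label, so $\rho\le s<|w_t|$. Then $t(\rho)=r_t=t(s)$, which gives an edge from the walk to $\rho$. This proves the claim.

Only finitely many edges have a nonempty label. Build an NFA whose states are the occurrences of letters in these labels, together with an initial state. A transition entering an occurrence reads its letter.

- The initial state leads to the first occurrence of each nonempty label.
- An occurrence leads to every occurrence that can be read next along a path of $G$.
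- An occurrence is final if $\mathrm{Fin}$ can be reached after it without reading another letter. The initial state is final if $\varepsilon\in\mathcal L(K)$.

This NFA accepts $\mathcal L(K)$. Its cycles come from closed walks of $G$ with nonempty labels, and by the claim any two of them lie on a common closed walk. Trimming it concludes the proof. ∎

## D Proofs of properties of AK

### Proof of Theorem 6.4

Write $\kappa=baa◀$, $\rho=aa▶^2$ and $\lambda=aa◀^4$, and let $L$ be the generated language. For all $i,j\ge0$,
$$\langle b^j|a^{2i}\rangle\xrightarrow{\kappa}\langle b^{j+1}a|a^{2i+1}\rangle\xrightarrow{\rho^{i+1}}\langle b^{j+1}a^{4i+4}|\varepsilon\rangle\xrightarrow{\lambda^{2i+2}}\langle b^{j+1}|a^{8i+8}\rangle.$$
So $L$ contains a word $b^na^m$ for each $n\ge1$. We show that every such word satisfies $m\ge2^n$.

Nothing is ever erased, so all words in an execution producing $b^na^m$ lie in $b^*a^*$. Define the *offset* of $\langle u|v\rangle$ as $|u|-|uv|_b$. The keys $\rho$ and $\lambda$ can only be used at a nonnegative offset. The key $\kappa$ can only be used at offset $0$, and it leaves offset $1$.

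Consider two consecutive uses of $\kappa$. An effective $\rho$ adds $4$ to the offset. If $\lambda$ is used at an odd offset, then $|u|\ge2$, so $\lambda$ is effective and subtracts $2$. Hence the offset stays odd until some $\rho$ has an ineffective arrow. This must happen, since the offset has to return to $0$.

After that key, the cursor is at the right edge, and the offset equals the current number $M$ of $a$'s. Each $\lambda$ lowers the offset by at most $2$ and writes two $a$'s, and $\rho$ never lowers it. So there are at least $2M$ letters $a$ at the next use of $\kappa$. The first use of $\kappa$ writes two $a$'s, and $m\ge2^n$ follows.

If $L$ were context-free, so would be $L\cap b^*a^*$, and the set of pairs $(n,m)$ would be semilinear. As $n$ is unbounded, this set would contain a progression $(n_0+in_1,\ m_0+im_1)_{i\ge0}$ with $n_1>0$. This contradicts $m\ge2^n$. ∎

## E Proofs of properties of BAK and BEAK

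### Proof of Theorem 6.5

Take a two-counter automaton for $L$, with set of states $Q$. Let $\Delta=\Sigma\cup\{\vdash,\dashv\}$ and $\Gamma=\Delta\cup\{s^q:s\in\Delta,\ q\in Q\}$. We call $\vdash$ and $\dashv$ the *markers*, whether or not they carry a state. Let $\square$ be a further symbol.

**Tests.** We first work over $\Gamma\cup\{\square\}$, with extra operations $(s\to s')$ for $s,s'\in\Gamma$. Such an operation is defined when there is a symbol just left of the cursor. It replaces that symbol by $s'$ if it equals $s$, and by $\square$ otherwise. We only use it inside the *test*
$$[s\to s']\;=\;◀\ \mathrm{pad}_1\ ▶\ (s\to s'),$$
where the padding letter is $\square$. The prefix $◀\,\mathrm{pad}_1▶$ fixes $\langle u|v\rangle$ if $u\neq\varepsilon$. Otherwise it moves past the first symbol, after creating a $\square$ if the word is empty. So a test is always defined.

These operations can be simulated over $\{a,b\}$. Identify $\Gamma$ with $\{1,\dots,n\}$, and put $h(s)=a^{s-1}ba^{n-s}$ and $h(\square)=a^n$. In a key, replace each written symbol by its image, and each of $←,◀,▶$ by its $n$th power. Replace $(s\to s')$ by
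$$←^{n-s}\ ◀\ ←^{s-1}\ a^{s'-1}\ ▶\ a^{n-s'}.$$
This keeps only the $s$th letter of the block, and makes it the $s'$th letter of a block whose other letters are $a$. The translated key therefore acts on $\langle h(u)|h(v)\rangle$ exactly as the original acts on $\langle u|v\rangle$, edge effects included.

Since $h$ is injective, it suffices to build an automatic keyboard with tests that generates $\vdash^{q_f}w\dashv$, for $w\in\Sigma^*$, if and only if $w\in L$. We then take $z=h(\vdash^{q_f})$ and $z'=h(\dashv)$.

**The keys.** The *start key* is $←\,\square\,◀^3\,\mathrm{reset}_{\vdash^{q_0}\dashv}\,▶$. For $q\in Q$ and $s,s'\in\Delta$, the *moving keys* are
$$[s^q\to s]\,▶\,[s'\to s'^q]\quad(s\ne{\dashv}),\qquad [s^q\to s]\,◀\,[s'\to s'^q]\quad(s\ne{\vdash}).$$
Each transition from $q$ to $q'$ gives a *transition key* $[\mu^q\to\mu^{q'}]\,\theta$, according to the table below. The last column describes the action of $\theta$ on $\langle uZ|v\rangle$, where $Z$ is a symbol.

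| Transition | $\mu$ | $\theta$ | Action |
|---|---|---|---|
| read $\sigma$ | $\dashv$ | $◀\sigma▶$ | gives $\langle u\sigma Z\mid v\rangle$ |
| increment 1 | $\vdash$ | $◀\square▶$ | gives $\langle u\square Z\mid v\rangle$ |
| increment 2 | $\dashv$ | $\square◀$ | gives $\langle uZ\mid\square v\rangle$ |
| decrement 1 | $\vdash$ | $◀◀▶←▶$ | erases the last symbol of $u$, or $Z$ if $u=\varepsilon$ |
| decrement 2 | $\dashv$ | $▶←$ | erases the first symbol of $v$, or $Z$ if $v=\varepsilon$ |
| zero check 1 | $\vdash$ | $\square◀◀◀▶▶←$ | nothing if $u=\varepsilon$; otherwise replaces $Z$ by $\square$ |
| zero check 2 | $\dashv$ | $◀\square▶▶◀←▶$ | nothing if $v=\varepsilon$; otherwise replaces $Z$ by $\square$ |

Whenever $Z$ is neither erased nor replaced, the cursor ends just after it.

**The invariant.** A configuration is *good* if the following conditions hold.

- Its word is $\square^x\vdash w\dashv\square^y$ with $w\in\Sigma^*$, except that exactly one symbol of $\vdash w\dashv$ carries a state $q$.
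- The cursor is just after that symbol.
- The automaton can reach $(q,x,y)$ from $(q_0,0,0)$ by reading $w$.

A configuration is *broken* if each marker occurs at most once and, when both occur, $\vdash$ precedes $\dashv$ with some $\square$ between them. The empty configuration is broken. We show that every reachable configuration is good or broken.

First, tests, arrows, insertions of symbols of $\Sigma\cup\{\square\}$, and replacements of a symbol by $\square$ all preserve brokenness. Indeed, they create no marker and remove no $\square$.

Next, suppose that the configuration just after the test of a transition key is broken. We check that $\theta$ keeps it broken. The only danger is a decrement that erases a $\square$ lying between the markers. After the test, $Z$ is either $\mu^{q'}$ or $\square$. For counter 1, the erased symbol precedes $Z$, so $Z$ is not $\vdash^{q'}$. For counter 2, it follows $Z$, so $Z$ is not $\dashv^{q'}$. Thus $Z=\square$. This $Z$ is adjacent to the erased symbol, so it also lies between the markers, and it remains there.

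Hence moving keys and transition keys preserve brokenness. Now apply one of them to a good configuration. A failed test turns a symbol of $\vdash w\dashv$ into $\square$, so the result is broken by the above. Decrementing a zero counter, or checking a nonzero counter for zero, destroys a marker. In all other cases the key moves the state by one place or performs a legal transition, and the result is good.

Finally, the prefix $←\square$ of the start key sends good and broken configurations to broken ones. If the word then has at least three symbols, the rest of the key leaves the word unchanged. Otherwise the key produces the good configuration $\langle\vdash^{q_0}|\dashv\rangle$.

**Conclusion.** A configuration with word $\vdash^{q_f}w\dashv$ is not broken. If it is reachable, it is therefore good, and $w\in L$. Conversely, an accepting run on $w$ is simulated as follows. Press the start key. For each transition, move the state to the appropriate marker and press the transition key. At the end, move the state to $\vdash$. ∎

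### Proof of Theorem 6.6

Suppose $K=(T,F)$ generates $a^*+b^*$, and let $k=\|K\|\ge1$. Call a configuration *reachable* if it is obtained from $\langle\varepsilon|\varepsilon\rangle$ by keys of $T$. A final key erases at most $k$ letters, which gives:

$(*)$ A reachable configuration with more than $k$ letters $a$ has at most $k$ other letters. The same holds for $b$.

Let $S_a$ be the set of limits, in $(\mathbb N\cup\{\infty\})^2$, of shapes of reachable configurations whose number of $a$'s tends to infinity. Define $S_b$ likewise. These sets are closed, and nonempty by compactness. They are stable under $T$ by continuity, and each of their elements has an infinite coordinate.

**Step 1. From a shape in $S_a\cap S_b$, every $\tau\in T^*$ has gain at most $2k$.**

Take two reachable configurations close to that shape, one with very many $a$'s and one with very many $b$'s. By Lemma 4.1(4), the same letters of $\tau$ survive in both. Apply $(*)$ to the two results. At most $k$ of these letters differ from $a$, and at most $k$ differ from $b$. So there are at most $2k$ of them.

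**Step 2. Every $t\in T$ satisfies $\gamma(t)\le0$.**

Put $x^*=\infty$ if some $t\in T$ has $d(t)>0$, and $x^*=\max_{t\in T}m(t)$ otherwise. Define $y^*$ in the same way from $e$ and $m'$. By Lemma 4.1(1), all reachable shapes, and hence their limits, are at most $(x^*,y^*)$.

We claim that $(x^*,y^*)\in S_a$. Suppose $S_a$ contains some $(x,\infty)$; the case $(\infty,y)$ is symmetric. Then $y^*=\infty$. If $x^*=\infty$, iterate a key with $d(t)>0$ and take the limit. Otherwise apply a key with $m(t)=x^*$. This proves the claim, and likewise $(x^*,y^*)\in S_b$.

If $\gamma(t)>0$, then $t^{2k+1}$ contradicts Step 1 at this shape.

**Step 3. Each of $S_a$ and $S_b$ contains a shape with finite first coordinate. Moreover, there are $\tau\in T^*$ and finite $x'\le x$ such that $\tau$ sends $(x,\infty)$ to $(x',\infty)$ with positive gain.**

Put $H=k^2+3k$ and let $n\ge k(H+3)$. Take a sequence of keys of $T$ producing more than $n+H$ letters $a$. Keep only the configurations after the last one having at most $n$ letters $a$. All of them have length greater than $n$, and by $(*)$ the first has length at most $n+2k$.

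Consider the first $k+1$ later moments at which the length exceeds all its previous values in this part. They exist, and the length is at most $n+H$ up to the last of them. By Step 2, the key leading to such a moment has an ineffective backspace. The position is then less than $k$, by Lemma 4.1(3). Letting $n$ grow, and arguing likewise for $b$, proves the first assertion.

Now fix $n$. Two of the $k+1$ moments have the same position $x<k$. The segment of the execution between them has positive gain, and its lengths stay in $(n,n+H]$.

Call a step of the segment *far* if it starts with fewer than $k$ letters to the right of the cursor. A far step starts at a position above $n-k$ and ends above $n-2k\ge k$. Its gain is $\gamma(t)\le0$. Any other step has the same gain and final position as if the right part were infinite. If there is no far step, the segment itself is a suitable $\tau$.

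Otherwise, consider the steps after the last far step, up to the first moment at which the position is below $k$. They are effective, and together they lower the position by more than $n-3k\ge kH$. So more than $H$ of them have $d(t)<0$. The length does not increase during these steps, so fewer than $H$ of them have $\gamma(t)<0$. Hence some $s\in T$ satisfies $d(s)<0$ and $\gamma(s)=0$.

Let $\tau$ be the segment with each far step replaced by $s^k$, and run it from $(x,\infty)$. We check by induction that its position never exceeds the original position, and that each step gains at least as much as the original step. For an unchanged step, this follows from items 1 and 2 of Lemma 4.1. For a replaced step, $s^k$ has nonnegative gain and sends a position $z$ to at most $\max(z-k,k)$. The original step has nonpositive gain, lowers the position by at most $k$, and ends above $k$. So $\tau$ has the required properties.

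**Step 4. Contradiction.**

The gain of $\tau$ from $(x,\infty)$ is positive, whereas $\gamma(\tau)\le0$. Lemma 4.1(2) gives $x+d(\tau)<x'\le x$. Hence $d(\tau)<0$ and $x'=m(\tau)$.

By Lemma 4.1(1), iterating $\tau$ brings every $(z,\infty)$ with $z$ finite to the fixed point $(x',\infty)$. By Step 3, this point lies in $S_a\cap S_b$. Since $x'\le x$, the gain of $\tau$ from it is positive. Then $\tau^{2k+1}$ contradicts Step 1. ∎

## F Comparisons between classes

### Proof of Theorem 7.1

The inclusions of item 1 follow from the definitions and Corollary 6.3. Conversely, suppose that $\mathcal X$ has an operation that $\mathcal Y$ lacks.

- If it is $◀$, then $\mathsf{LK}\subseteq\mathcal X$ and $\mathcal Y\subseteq\mathsf{BEK}\subseteq\mathsf{Reg}$.
- If it is $▶$, then $\mathsf{AK}\subseteq\mathcal X$ and $\mathcal Y\subseteq\mathsf{BLEK}$.
- If it is $←$, then $\mathsf{BK}\subseteq\mathcal X$ and $\mathcal Y\subseteq\mathsf{EAK}$.
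- If it is the entry and $\mathcal Y\ne\mathsf{BAK}$, then $\mathsf{EK}\subseteq\mathcal X$, and $\mathcal Y$ is included in $\mathsf{BLK}$ or in $\mathsf{AK}$.
- If it is the entry, $\mathcal Y=\mathsf{BAK}$ and $\mathcal X\notin\{\mathsf{EK},\mathsf{BEK}\}$, then $\mathsf{LEK}\subseteq\mathcal X$.

In each case Theorem 3.1 gives $\mathcal X\not\subseteq\mathcal Y$.

Every class is either included in $\mathsf{BEK}$ or contains $\mathsf{LK}$, so item 2 follows from Theorem 3.1. Every class is either included in $\mathsf{BLEK}$ or contains $\mathsf{AK}$, so item 3 follows from Theorems 3.1 and 6.4. Every class other than $\mathsf{BAK}$ and $\mathsf{BEAK}$ is included in $\mathsf{BLEK}$ or $\mathsf{EAK}$, hence in $\mathsf{CS}$. Since context-sensitive languages are decidable, Corollary 8.1 gives item 4. Item 5 is Theorem 6.6. ∎
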